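\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Isoheat deformations of Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a Euclidean domain can be deformed continuously without changing its heat content. For every $m\ge4$ we construct an $(m-3)$-parameter family of pairwise non-congruent bounded domains in $\R^m$, with real-analytic boundaries, whose Dirichlet heat contents agree for all time. For large $m$ the number of parameters can exceed any given multiple of $m$. There are such families along which the curvature of the boundary is unbounded, so that compactness fails as well as rigidity. In the plane, by contrast, we prove that the heat content bounds the boundary curvature with all its derivatives and prevents the formation of thin necks.
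\end{abstract}

\vskip 0.5truecm
\noindent Mathematics Subject Classification (2020): 58J53; 58J50; 35K05; 35P05.

\noindent\textbf{Keywords}: Heat content, isoheat, deformation, compactness, exit time moments.

\section{Introduction}\label{sec1}

Let $\Omega$ be a bounded open set in $\R^m$, and let $-\Delta_\Omega$ be the Dirichlet Laplacian in $L^2(\Omega)$, defined by the form $\int_\Omega|\nabla f|^2$ on $H^1_0(\Omega)$. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues and $\phi_1,\phi_2,\dots$ for corresponding orthonormal eigenfunctions. If $\Omega$ has initial temperature $1$ and its boundary is kept at temperature $0$, then the heat left at time $t$ is the heat content
\begin{equation}\label{e1}
Q_\Omega(t)=\langle 1,e^{t\Delta_\Omega}1\rangle=\sum_{i=1}^\infty e^{-t\lambda_i}\left(\int_\Omega\phi_i\right)^2 .
\end{equation}
Following van den Berg, Dryden and Kappeler \cite{BDK}, we call two sets {\it isoheat} if their heat contents agree for all $t>0$. A {\it domain} is a connected open set, and two sets are {\it congruent} if an isometry of $\R^m$ maps one onto the other.

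The function $Q_\Omega$ carries a great deal of information. If $\partial\Omega$ is smooth then its expansion for $t\downarrow0$ gives the volume, the area of the boundary and an infinite sequence of curvature integrals \cite{BG}. Its moments give the torsional rigidity and all the integrated moments of the Brownian exit time \cite{MM}. By \eqref{e1} it also determines every eigenvalue that has an eigenfunction of non-zero mean, and for a generic domain this is the whole spectrum; see \cite{Bo} and the references therein.

The Dirichlet spectrum does not determine a domain \cite{GWW}, but it is believed to come close, in two senses. The first is compactness. Melrose \cite{Mel} proved that the spectrum of a smooth planar domain bounds all derivatives of the boundary curvature, and Osgood, Phillips and Sarnak \cite{OPS} proved that isospectral sets of such domains are compact. The second is rigidity. Sarnak \cite{Sa} conjectured that a smooth planar domain admits no non-trivial isospectral deformation; see \cite{DKW,HZ} for partial results. Continuous isospectral deformations of Riemannian metrics exist \cite{GW}, but we know of none for Euclidean domains with Dirichlet boundary conditions, in any dimension. Our aim is to find out whether the heat content has these two properties.

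Earlier work on the inverse problem for the heat content is of two kinds. On the positive side, the heat content distinguishes triangles from one another \cite{MeM}, and the same holds for parallelograms and for acute trapezia; see \cite{EGW} for an account. On the negative side, Gilkey \cite{Gi} studied coverings and warped products, and found isoheat Riemannian manifolds that are not isospectral. In \cite{BDK} it is shown that a rectangle is isoheat to a disconnected set with mixed boundary conditions, and that isospectral planar sets need not be isoheat. The deformations in \cite{BDK} are isospectral deformations of Schr\"odinger operators, and they change the heat content. We know of no earlier continuous family of non-congruent isoheat Euclidean domains.

We begin with a disconnected example, which contains half of the idea.

\begin{example}\label{exa1}{\rm
Let $c>1$, and let $\Sigma_c=\{x\in\R^3:c-1<|x|<c+1\}$. A radial function $u$ solves the heat equation in $\R^3$ exactly when $ru$ solves it on the line. Put $I=(-1,1)$ and $r=c+y$. Since $1$ is even and $y$ is odd,
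\[
Q_{\Sigma_c}(t)=4\pi\langle c+y,e^{t\Delta_I}(c+y)\rangle=4\pi c^2Q_I(t)+4\pi\langle y,e^{t\Delta_I}y\rangle .
\]
Hence the disjoint unions $\Sigma_{c}\cup\Sigma_{\sqrt{26-c^2}}$, $1<c\le2$, are all isoheat. The innermost boundary sphere shrinks to a point as $c\downarrow1$.}
\end{example}

The other half is that with one more dimension the interval becomes a planar profile, which can be rotated.

\begin{example}\label{exa2}{\rm
For $(x,z)\in\R^3\times\R$ write $\rho=|x|-3$. For $0\le\theta\le\pi/4$ let $\Omega_\theta\subset\R^4$ be the set where
\[
(\rho^2+z^2)^2+(\rho\cos\theta+z\sin\theta)^4+(z\cos\theta-\rho\sin\theta)^4<1 .
\]
These are bounded domains with real-analytic boundary. We shall see that they are isoheat and that no two of them are congruent.}
\end{example}

In Section \ref{sec2} we prove our main result, Theorem \ref{the1}: {\it for every $m\ge4$ there is a real-analytic $(m-3)$-parameter family of pairwise non-congruent isoheat domains in $\R^m$ with connected real-analytic boundary.} Thus the heat content does not determine a domain even locally. The construction starts from any bounded domain in $\R^{m-2}$ whose symmetry group is finite and irreducible. It also gives isoheat families of analytic domains with unbounded curvature (Corollary \ref{cor1}), isoheat Lipschitz domains in $\R^4$ of arbitrarily many topological types (Example \ref{exa3}), and families whose number of parameters grows faster than linearly in $m$ (Theorem \ref{the2}).

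Both ingredients of the construction are classical. One is the substitution $v=ru$ used in Example \ref{exa1} \cite[Chap. IX]{CJ}. The other is the fact that a quadratic form invariant under an irreducible group is isotropic, which has been used for eigenvalue inequalities, for instance in \cite{LS}. Our domains are warped products, and in this respect the closest earlier construction is that of \cite{Gi}. The new point is that, for a flat warped product with fibre $S^2$, the geometry enters the heat content only through the profile and a quadratic expression in the warping function.

In Section \ref{sec3} we turn to the plane and prove that there the heat content does control the geometry. It bounds all derivatives of the curvature and gives a uniform interior disc condition (Theorem \ref{the3}). This is a counterpart of the results of \cite{Mel,OPS}, and the curvature bounds follow Melrose's strategy. Together with Example \ref{exa1} and Corollary \ref{cor1} it shows that, among smooth bounded open sets in $\R^m$ with $m\ge2$, the heat content bounds the curvature if and only if $m=2$. The coefficients needed for the proof are computed in the Appendix.

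Our examples are not convex, and we do not obtain isospectral deformations. We do not know whether there are non-trivial isoheat deformations of convex domains, or of connected sets in dimensions $2$ and $3$.

\section{Heat content and domains of revolution}\label{sec2}

Let $1\le j\le k$ and $m=k+2j$. We write the points of $\R^m$ as $(x_1,\dots,x_j,z)$ with $x_i\in\R^3$ and $z\in\R^{k-j}$. Only the case $j=1$ is needed until Theorem \ref{the2}. For a bounded open set $S\subset(0,\infty)^j\times\R^{k-j}$, with points $(r_1,\dots,r_j,z)$, we put
\[
\widehat S=\{(x_1,\dots,x_j,z)\in\R^m:(|x_1|,\dots,|x_j|,z)\in S\}.
\]
This set is diffeomorphic to $(S^2)^j\times S$. If the $r_i$ are bounded away from $0$ on $S$ and $\partial S$ is real-analytic, then $\partial\widehat S$ is real-analytic and diffeomorphic to $(S^2)^j\times\partial S$.

\begin{lemma}\label{lem1}
Let $p=r_1\cdots r_j$. Then $Q_{\widehat S}(t)=(4\pi)^j\langle p,e^{t\Delta_S}p\rangle_{L^2(S)}$.
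\end{lemma}

\begin{proof}
The group $O(3)^j$ acts on $\widehat S$. Averaging over it is an orthogonal projection both in $L^2(\widehat S)$ and in $H^1_0(\widehat S)$, and it preserves $C_c^\infty(\widehat S)$. Hence the space $\mathcal H$ of invariant functions in $L^2(\widehat S)$ reduces $\Delta_{\widehat S}$, and $\mathcal H\cap C_c^\infty(\widehat S)$ is a form core for the restriction. Define
\[
(Uv)(x_1,\dots,x_j,z)=(4\pi)^{-j/2}\,\frac{v(|x_1|,\dots,|x_j|,z)}{|x_1|\cdots|x_j|}.
\]
By polar coordinates $U$ is unitary from $L^2(S)$ onto $\mathcal H$, and it maps $C_c^\infty(S)$ onto $\mathcal H\cap C_c^\infty(\widehat S)$. Since
\[
\Bigl(\partial_r^2+\frac2r\,\partial_r\Bigr)\frac vr=\frac1r\,\partial_r^2v,
\]
we have $\Delta Uv=U\Delta v$ for $v\in C_c^\infty(S)$. So $U$ identifies the two Dirichlet forms on form cores, and $e^{t\Delta_{\widehat S}}U=Ue^{t\Delta_S}$. It remains to observe that $1=(4\pi)^{j/2}Up$.
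\end{proof}

We apply this to rotated copies of a fixed bounded open set $D\subset\R^k$. Let $A\in O(k)$, let $\omega_1,\dots,\omega_j$ be the first $j$ rows of $A$, and let $c=(c_1,\dots,c_j)$. Provided that $c_i+\omega_i\cdot y>0$ for all $y\in D$ and all $i$, we define
\[
\Omega(D,A,c)=\widehat S,\qquad S=(c,0)+AD .
\]
The map $y\mapsto(c,0)+Ay$ is an isometry from $D$ onto $S$. Writing $B_t(f,g)=\langle f,e^{t\Delta_D}g\rangle_{L^2(D)}$, we obtain from Lemma \ref{lem1} that
\begin{equation}\label{e2}
Q_{\Omega(D,A,c)}(t)=(4\pi)^jB_t(p_A,p_A),\qquad p_A(y)=\prod_{i=1}^j(c_i+\omega_i\cdot y).
\end{equation}
The symmetric bilinear form $B_t$ depends on neither $A$ nor $c$, and it is invariant under the group
\[
G_D=\{g\in O(k):gD=D\}.
\]
When $j=1$ we write $\omega$ and $c$ for $\omega_1$ and $c_1$.

\begin{prop}\label{prop1}
Let $j=1$ and $k\ge2$, and suppose that $G_D$ acts irreducibly on $\R^k$. Then
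\begin{equation}\label{e3}
Q_{\Omega(D,A,c)}(t)=4\pi c^2Q_D(t)+\frac{4\pi}k\sum_{i=1}^kB_t(y_i,y_i).
\end{equation}
In particular the heat content does not depend on $A$.
\end{prop}

\begin{proof}
By \eqref{e2} the left-hand side equals
\[
4\pi\bigl(c^2Q_D(t)+2c\,a_t\cdot\omega+\omega\cdot M_t\omega\bigr),
\]
where $a_t$ is the vector with entries $B_t(1,y_i)$ and $M_t$ is the symmetric matrix with entries $B_t(y_i,y_l)$. The vector $a_t$ is fixed by $G_D$, so it is $0$. The matrix $M_t$ commutes with $G_D$, so its eigenspaces are invariant, and it is a multiple of the identity. Since $|\omega|=1$ we obtain \eqref{e3}.
\end{proof}

Rotating the profile is not a rigid motion of $\R^m$. The next lemma shows that it changes the shape.

\begin{lemma}\label{lem2}
Suppose that $D$ lies in the unit ball and has its centroid at the origin, that $c_1\ge3$, and that $c_{i+1}\ge c_i+2$ for $i<j$. Let $A,A'\in O(k)$ have rows $\omega_i$ and $\omega_i'$. Then $\Omega(D,A,c)$ and $\Omega(D,A',c)$ are congruent if and only if there is $g\in G_D$ with $g\omega_i=\omega_i'$ for $i=1,\dots,j$.
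\end{lemma}

\begin{proof}
Consider the uniform probability measure on $\Omega(D,A,c)$. By symmetry its mean lies in the subspace $x_1=\dots=x_j=0$, and its covariance matrix is block diagonal with respect to $\R^3\times\dots\times\R^3\times\R^{k-j}$. The $i$th block is a scalar, equal to the mean of $|x_i|^2/3$, and this lies in the interval
\[
\bigl((c_i-1)^2/3,\ (c_i+1)^2/3\bigr).
\]
These intervals are disjoint and contained in $(4/3,\infty)$. The eigenvalues of the last block are at most $1$, since $|z|<1$. The same statements hold for $A'$.

A congruence maps mean to mean, and its linear part conjugates the covariance matrices. It therefore has the form
\[
(x_1,\dots,x_j,z)\mapsto(R_1x_1,\dots,R_jx_j,Cz+b)
\]
with $R_i$ and $C$ orthogonal. Then $(r,z)\mapsto(r,Cz+b)$ maps $(c,0)+AD$ onto $(c,0)+A'D$. Comparing centroids gives $b=0$. Hence $g=A'^{-1}(I_j\oplus C)A$ belongs to $G_D$. Since $A\omega_i=e_i=A'\omega_i'$, we have $g\omega_i=\omega_i'$ for $i\le j$.

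Conversely, given such a $g$, the matrix $A'gA^{-1}$ fixes $e_1,\dots,e_j$. It therefore equals $I_j\oplus C$ for an orthogonal $C$, and $(x,z)\mapsto(x,Cz)$ is a congruence.
\end{proof}

For explicit examples we use the profiles
\begin{equation}\label{e4}
D_\varepsilon=\Bigl\{y\in\R^k:|y|^4+\varepsilon\sum_{i=1}^ky_i^4<1\Bigr\},\qquad\varepsilon>0,\quad k\ge2 .
\end{equation}
Each $D_\varepsilon$ lies in the unit ball and has real-analytic boundary. The defining polynomial has positive definite Hessian away from $0$, so $D_\varepsilon$ is convex and its boundary has positive curvature. By homogeneity an orthogonal map preserving $D_\varepsilon$ preserves $\sum y_i^4$. It therefore permutes the points $\pm e_i$ at which this function is largest on the unit sphere. So $G_{D_\varepsilon}$ is the group of signed permutations, which is finite and irreducible.

\begin{theorem}\label{the1}
Let $m\ge4$. There is a family of pairwise non-congruent isoheat bounded domains in $\R^m$, with connected real-analytic boundary, which depends real-analytically on $m-3$ parameters. It can be chosen in any $C^\infty$ neighbourhood of the round tube
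\[
\{(x,z)\in\R^3\times\R^{m-3}:(|x|-3)^2+|z|^2<1\}.
\]
More generally, let $j=1$, $k=m-2$ and $c\ge3$. Let $D$ be any domain in the unit ball of $\R^k$ for which $G_D$ is finite and irreducible, and put $h_D(\omega)=\sup_{y\in D}\omega\cdot y$. Then we have the following.
\begin{enumerate}
\item[\textup{(i)}] The domains $\Omega(D,A,c)$, $A\in O(k)$, are all isoheat.
\item[\textup{(ii)}] Their congruence classes correspond bijectively, via the first row $\omega$ of $A$, to the points of $S^{m-3}/G_D$.
\item[\textup{(iii)}] If they are isospectral along a continuous path in $O(k)$, then $h_D(\omega)$ is constant along that path.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop1}. The centroid of $D$ is fixed by $G_D$, so it is the origin, and (ii) follows from Lemma \ref{lem2}.

To prove (iii) let $l\ge1$, and let
\[
\mu_l(\omega)=\min\left\{\int_D\Bigl(|\nabla v|^2+\frac{l(l+1)}{(c+\omega\cdot y)^2}\,v^2\Bigr):v\in H^1_0(D),\ \lVert v\rVert_2=1\right\}.
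\]
Transfer a minimiser to $(c,0)+AD$ and multiply it by $Y(x/|x|)/|x|$, where $Y$ is a spherical harmonic of degree $l$. This gives a Dirichlet eigenfunction of $\Omega(D,A,c)$ with eigenvalue $\mu_l(\omega)$. The function $\mu_l$ is continuous in $\omega$. Along an isospectral path it takes its values in a fixed discrete set, and so it is constant. On the other hand
\[
\lim_{l\to\infty}\frac{\mu_l(\omega)}{l(l+1)}=\frac1{(c+h_D(\omega))^2}.
\]
Here the lower bound is immediate, and the upper bound follows by using test functions supported where $\omega\cdot y$ is close to $h_D(\omega)$. This proves (iii).

For the first assertion take $D=D_\varepsilon$ and $c=3$. Since $G_D$ is finite, there is a non-empty open set $V\subset S^{m-3}$ that meets each orbit at most once. After shrinking $V$ we can choose a matrix $A(\omega)\in O(k)$ with first row $\omega$, depending real-analytically on $\omega\in V$. By (i) and (ii) the domains $\Omega(D_\varepsilon,A(\omega),3)$ are isoheat and pairwise non-congruent. Their boundaries are real-analytic and diffeomorphic to $S^2\times S^{m-3}$. As $\varepsilon\downarrow0$ the profile tends to the unit ball in $C^\infty$, so the domains tend to the round tube, uniformly in $\omega$.
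\end{proof}

Example \ref{exa2} is the case $m=4$, $D=D_1$, $c=3$, with $A$ the rotation through $\theta$. The interval $[0,\pi/4]$ meets each orbit of $G_{D_1}$ once. The function $h_{D_1}$ is real-analytic and not constant on the circle. So by (iii) no subarc of that family is isospectral, although $\lambda_1$ and all the integrated exit time moments are constant along it.

We now let the profile approach the axis.

\begin{corollary}\label{cor1}
For every $m\ge4$ there is a continuous family of isoheat bounded domains in $\R^m$, with connected real-analytic boundary, along which the principal curvatures of the boundary are unbounded.
\end{corollary}

\begin{proof}
Take $j=1$, $k=m-2$ and $D=D_1$. Let $c$ be the maximum of $|y|$ on $\overline D$. It is attained only in the $2^k$ diagonal directions. Hence
\[
\delta(\omega)=\min_{y\in\overline D}\,(c+\omega\cdot y)
\]
is a continuous non-negative function on $S^{k-1}$, which vanishes exactly at the diagonal unit vectors. Let $\omega$ tend to one of these along a path that avoids them. The corresponding domains have real-analytic boundary, and they are isoheat by Proposition \ref{prop1}. The boundary contains a $2$-sphere of radius $\delta(\omega)$, on which $|x|$ is least. Along this sphere the normal to the boundary is $\pm(x/|x|,0)$. So the normal curvature in a direction tangent to the sphere has absolute value $1/\delta(\omega)$, and this tends to infinity.
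\end{proof}

If the profile has sides lying on the axis then the topology changes too.

\begin{example}\label{exa3}{\rm
Let $N\ge1$ and $M=N+1$. Start from a regular $4M$-gon centred at $0$ with inradius $1$, and let $\nu_i$, $i\in\Z/4M\Z$, be the outward unit normals of its sides in cyclic order. Push the four sides with $i\equiv0\pmod M$ slightly inwards. For $1\le a\le N$, cut $a-1$ small disjoint triangular notches into each of the four sides with $i\equiv a\pmod M$. Do this so that the resulting polygon $D$ is invariant under rotation through $\pi/2$. Then $G_D$ is irreducible.

Take $j=1$ and $c=1$. For $\omega=-\nu_a$, $1\le a\le N$, the boundary of the profile meets the axis in $a$ segments. Adding the interiors of these segments to $\Omega(D,A,1)$ gives a Lipschitz domain $\Omega^{(a)}\subset\R^4$. A line in $\R^4$ has capacity zero, so this changes neither $H^1_0$ nor the heat content. By Proposition \ref{prop1} the domains $\Omega^{(1)},\dots,\Omega^{(N)}$ are isoheat. The domain $\Omega^{(1)}$ is homeomorphic to a ball, while $\Omega^{(a)}$ has $a-1$ cavities, swept out by the notches. For $\omega$ near $-\nu_0$ the profile stays away from the axis, and we obtain further domains with the same heat content that are homeomorphic to $S^2\times\R^2$.}
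\end{example}

With several spherical factors the heat content does depend on $A$. However, it does so through a number of functions that is bounded independently of $k$.

\begin{theorem}\label{the2}
For every $j\ge1$ there is a constant $K_j$ with the following property. For every $m>3j$ there is a real-analytic family, with at least $jm-K_j$ parameters, of pairwise non-congruent isoheat bounded domains in $\R^m$ with real-analytic boundary.
\end{theorem}

\begin{proof}
Let $k=m-2j>j$, $D=D_1$ and $c_i=3i$. The frames $(\omega_1,\dots,\omega_j)$ form a connected real-analytic manifold $\mathcal V$ of dimension $jk-j(j+1)/2$. The polynomial $p_A$ in \eqref{e2} has degree $j$, and its coefficients are polynomial functions on $\mathcal V$.

For multi-indices with $|\alpha|,|\beta|\le j$, the number $B_t(y^\alpha,y^\beta)$ depends only on the orbit of the pair $(\alpha,\beta)$ under permutations of the coordinates. Every orbit contains a pair that involves only the first $2j$ coordinates. So the number $N$ of orbits is at most $\binom{3j}{j}^2$. Collecting terms in \eqref{e2} by orbit, we obtain
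\[
Q_{\Omega(D,A,c)}(t)=\sum_{a=1}^N\beta_a(t)F_a(\omega_1,\dots,\omega_j),
\]
where the $F_a$ are polynomials independent of $t$, and the $\beta_a$ are independent of $A$.

The map $F=(F_1,\dots,F_N):\mathcal V\to\R^N$ has maximal rank on a non-empty open set. The finite group $G_D$ acts freely on a dense open set. Choose a point in both sets, and a neighbourhood of it that meets each orbit at most once. By the constant rank theorem the level set of $F$ through this point is locally a real-analytic manifold of dimension at least
\[
j(m-2j)-\frac{j(j+1)}2-\binom{3j}{j}^2 .
\]
Locally we can complete its frames analytically to matrices $A\in O(k)$. The resulting domains are isoheat, and they are pairwise non-congruent by Lemma \ref{lem2}.
\end{proof}

\section{Heat content and the geometry of planar domains}\label{sec3}

Throughout this section $\Omega$ is a bounded open set in $\R^2$ with smooth boundary, not necessarily connected. We denote by $s$ the arc length on $\partial\Omega$, by $\mathbf n$ the inward unit normal, and by $\kappa$ the curvature, which is positive for a disc.

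It is convenient to pass to the Laplace transform. For $\sigma>0$ the function $w=1-\sigma^2(\sigma^2-\Delta_\Omega)^{-1}1$ solves $\Delta w=\sigma^2w$, with $w=1$ on $\partial\Omega$. We put
\[
E(\sigma)=\sigma^2\int_\Omega w=\sigma^2Q_\Omega(0)-\sigma^4\int_0^\infty e^{-\sigma^2t}Q_\Omega(t)\,dt .
\]
Thus $E$ is determined by the heat content. By Green's formula and the Dirichlet principle,
\begin{equation}\label{e5}
E(\sigma)=\min\left\{\int_\Omega\bigl(|\nabla f|^2+\sigma^2f^2\bigr):f-1\in H^1_0(\Omega)\right\}.
\end{equation}
We give the derivative $\kappa^{(a)}$ the {\it weight} $a+1$. The following proposition is proved in the Appendix.

\begin{prop}\label{prop2}
There are polynomials $P_i$ in $\kappa,\kappa',\dots$, independent of $\Omega$ and homogeneous of weight $i$, such that $P_0=1$ and for $\sigma\to\infty$,
\begin{equation}\label{e6}
E(\sigma)\sim\sum_{i=0}^\infty e_i\,\sigma^{1-i},\qquad e_i=\int_{\partial\Omega}P_i\,ds .
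\end{equation}
For $n\ge0$ the terms of degree at most two in $P_{2n+2}$ contribute
\begin{equation}\label{e7}
\binom{1/2}{n+2}\int_{\partial\Omega}\bigl(\kappa^{(n)}\bigr)^2ds
\end{equation}
to $e_{2n+2}$.
\end{prop}

What matters is that the binomial coefficient in \eqref{e7} is never zero.

\begin{theorem}\label{the3}
There are positive constants $\delta_0,C_0,C_1,\dots$, depending only on the function $Q_\Omega$, for which the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\partial\Omega$ has total length $e_0$, and each of its components has length at least $\delta_0$.
\item[\textup{(ii)}] $|\kappa^{(n)}|\le C_n$ on $\partial\Omega$ for every $n\ge0$.
\item[\textup{(iii)}] Every point of $\partial\Omega$ lies on the boundary of a disc of radius $\delta_0$ contained in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Below $C$ denotes constants that depend only on $Q_\Omega$ and $n$. All norms are taken over $\partial\Omega$.

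(i) By Proposition \ref{prop2} the length of $\partial\Omega$ is $e_0$, and $\lVert\kappa\rVert_2^2=-8e_2$. On a component of length $\ell$ we have $|\int\kappa\,ds|=2\pi$. Hence $4\pi^2\le\ell\,\lVert\kappa\rVert_2^2$, which bounds $\ell$ from below.

(ii) Let $n\ge1$ and $X=1+\lVert\kappa^{(n)}\rVert_2$. H\"older's inequality for Fourier coefficients gives
\begin{equation}\label{e8}
\lVert\kappa^{(a)}\rVert_2\le CX^{a/n},\qquad0\le a\le n .
\end{equation}
On a closed curve of length $\ell$ we have $\sup|f|^2\le\ell^{-1}\lVert f\rVert_2^2+2\lVert f\rVert_2\lVert f'\rVert_2$. With (i) and \eqref{e8} this gives
\begin{equation}\label{e9}
\lVert\kappa^{(a)}\rVert_\infty\le CX^{(a+1/2)/n},\qquad0\le a\le n-1 .
\end{equation}
Apart from \eqref{e7}, the coefficient $e_{2n+2}$ is a fixed linear combination of integrals
\[
\int_{\partial\Omega}\kappa^{(a_1)}\cdots\kappa^{(a_q)}ds,\qquad q\ge3,\quad a_1\ge\dots\ge a_q,\quad\sum_ia_i=2n+2-q .
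\]
Since $\sum a_i\le2n-1$, repeated integration by parts reduces these to integrals of the same kind with $a_1\le n$ and $a_2\le n-1$. We estimate the first two factors by \eqref{e8} and the others by \eqref{e9}. The resulting exponent of $X$ is
\[
\frac1n\Bigl(2n+2-q+\frac{q-2}2\Bigr)\le2-\frac1{2n}.
\]
It follows that $(X-1)^2\le C+CX^{2-1/(2n)}$, and so $X\le C$. As $n$ is arbitrary, (ii) follows from \eqref{e9}.

(iii) Let $d$ be the distance to $\partial\Omega$. For $p\in\partial\Omega$ let $\tau(p)$ be the largest $\rho$ such that $d(p+\rho\,\mathbf n(p))=\rho$. We recall some standard facts; see for example \cite{CM}. The function $\tau$ is positive and continuous. The map $(p,\rho)\mapsto p+\rho\,\mathbf n(p)$ is a bijection, with Jacobian $1-\kappa\rho$, from $\{0<\rho<\tau(p)\}$ onto the complement of a null set in $\Omega$. If $\kappa(p)\tau(p)<1$ then the point $p+\tau(p)\mathbf n(p)$ has a second nearest point on $\partial\Omega$. We have to bound $\delta=\min\tau$ from below.

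Let $K=\max\{1,C_0\}$. Taking $f=e^{-\sigma d}$ in \eqref{e5} we find that
\[
E(\sigma)\le2\sigma^2\int_{\partial\Omega}\int_0^{\tau}e^{-2\sigma\rho}(1+K\rho)\,d\rho\,ds
\le\sigma e_0-\sigma\int_{\partial\Omega}e^{-2\sigma\tau}ds+\frac{Ke_0}2 .
\]
By \eqref{e6} the function $\sigma e_0-E(\sigma)$, which is determined by $Q_\Omega$, is bounded for $\sigma\ge1$. Hence
\begin{equation}\label{e10}
\sigma\int_{\partial\Omega}e^{-2\sigma\tau}ds\le C,\qquad\sigma\ge1 .
\end{equation}

We may assume that $K\delta\le1/100$. Choose $p$ with $\tau(p)=\delta$. There is then a boundary point $p'\ne p$ with
\[
p+\delta\,\mathbf n(p)=p'+\delta\,\mathbf n(p')=:x .
\]
We claim that $\mathbf n(p')=-\mathbf n(p)$. Near $x$ the distances to short boundary arcs around $p$ and $p'$ are smooth functions, and their gradients at $x$ are the distinct vectors $\mathbf n(p)$ and $\mathbf n(p')$. If the claim fails, the curve on which these distances agree has the non-zero tangent $\mathbf n(p)+\mathbf n(p')$ at $x$. The derivative of their common value in this direction is $1+\mathbf n(p)\cdot\mathbf n(p')\ne0$. So two distinct normal segments of equal length less than $\delta$ meet. This contradicts the injectivity recalled above, and proves the claim.

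Choose coordinates with $p=(0,0)$ and $p'=(0,2\delta)$, so that the tangents at both points are horizontal. Put $b=\frac12(\delta/K)^{1/2}$. On the boundary arc of length $4b$ centred at $p'$, the tangent makes an angle of at most $2Kb\le1/10$ with the horizontal, and the height differs from $2\delta$ by at most $2Kb^2=\delta/2$. This arc therefore contains a graph over $[-3b/2,3b/2]$ with heights in $[3\delta/2,5\delta/2]$.

Now take any point of the boundary arc of length $2b$ centred at $p$. Its height is at most $\delta/8$ in absolute value, and its normal makes an angle of at most $Kb\le1/20$ with the vertical. The normal segment of length $3\delta$ from this point stays above the interval $[-3b/2,3b/2]$, because $b+3\delta Kb<3b/2$. It starts below the graph, and it ends at height greater than $5\delta/2$. So it meets $\partial\Omega$, and $\tau\le3\delta$ on the whole arc. Taking $\sigma=1/\delta$ in \eqref{e10} we conclude that
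\[
e^{-6}(K\delta)^{-1/2}=\delta^{-1}\cdot2b\cdot e^{-6}\le C .
\]
This is the required lower bound for $\delta$.
\end{proof}

\section{Appendix: Heat content coefficients in the plane}\label{sec4}

The existence and locality of the heat content coefficients are well known \cite{BG}. We derive the expansion directly, since the same recursion gives the coefficient in \eqref{e7}.

\medskip
\noindent{\it Proof of Proposition \ref{prop2}.}
Let $\rho$ be the distance to the boundary, and let $J=1-\kappa\rho$. Near $\partial\Omega$ we have
\begin{equation}\label{e11}
J(\Delta-\sigma^2)=\partial_\rho J\partial_\rho+\partial_sJ^{-1}\partial_s-\sigma^2J .
\end{equation}
Put $\xi=\sigma\rho$ and expand in powers of $\sigma^{-1}$. This gives
\[
\sigma^{-2}\Delta-1=\partial_\xi^2-1+\sum_{i\ge1}\sigma^{-i}L_i ,
\]
where $L_i$ is a differential operator whose coefficients are polynomials in $\xi,\kappa,\kappa',\dots$. It has weight $i$ if $\partial_s$ is given weight $1$. Let $W_0=e^{-\xi}$, and define $W_i$ recursively by
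\[
(\partial_\xi^2-1)W_i=-\sum_{a=1}^iL_aW_{i-a},\qquad W_i|_{\xi=0}=0 .
\]
For a polynomial $g$ the equation $f''-2f'=g$ has exactly one polynomial solution with $f(0)=0$. So there is a unique solution $W_i$ of the form $e^{-\xi}$ times a polynomial in $\xi$. Its coefficients are universal polynomials of weight $i$. We put $P_i=-\partial_\xi W_i|_{\xi=0}$.

Let $\chi(\rho)$ be a cut-off function equal to $1$ near the boundary, and let $w_N=\chi\sum_{i\le N}\sigma^{-i}W_i(s,\sigma\rho)$. Then $w_N=1$ on $\partial\Omega$, and $(\sigma^{-2}\Delta-1)w_N=O(\sigma^{-N-1})$ uniformly in $\Omega$. The maximum principle gives $w-w_N=O(\sigma^{-N-1})$. By the divergence theorem
\[
E(\sigma)=\int_\Omega\Delta w_N+O(\sigma^{1-N})=\sum_{i=0}^N\sigma^{1-i}\int_{\partial\Omega}P_i\,ds+O(\sigma^{1-N}).
\]
Since $N$ is arbitrary, this proves \eqref{e6}.

The linear term of $P_{2n+2}$ is a multiple of $\kappa^{(2n+1)}$, and it integrates to zero. The quadratic terms are multiples of $\kappa^{(a)}\kappa^{(2n-a)}$. After integration by parts they contribute $\gamma_n\int(\kappa^{(n)})^2ds$, with a universal constant $\gamma_n$. The recursion makes sense for any smooth periodic function $\kappa$, so we may compute $\gamma_n$ by taking $\kappa=\cos\eta s$, $\eta>0$, and integrating over a period.

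Let $w^{(a)}$ be the part of the formal series $\sum\sigma^{-i}W_i$ that has degree $a$ in $\kappa$. The identities below hold as series in $\sigma^{-1}$, with $\xi=\sigma\rho$ fixed. We have $w^{(0)}=e^{-\sigma\rho}$, and
\[
(\partial_\rho^2+\partial_s^2-\sigma^2)w^{(1)}=-\sigma\kappa e^{-\sigma\rho}.
\]
Let $\mu=(\sigma^2+\eta^2)^{1/2}$. The function $\sigma\eta^{-2}\kappa\,(e^{-\sigma\rho}-e^{-\mu\rho})$ solves this equation and vanishes at $\rho=0$. Its expansion in $\sigma^{-1}$ has coefficients of the form $e^{-\xi}$ times a polynomial. By uniqueness this expansion is $w^{(1)}$, and therefore
\begin{equation}\label{e12}
\int_0^\infty w^{(1)}e^{-\sigma\rho}d\rho=\frac{\sigma\kappa}{\eta^2}\Bigl(\frac1{2\sigma}-\frac1{\sigma+\mu}\Bigr)=\frac{\kappa}{2(\sigma+\mu)^2}.
\end{equation}
Next we apply \eqref{e11} to the formal series, take the part of degree two, and integrate over $s$. This gives
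\[
\int(\partial_\rho^2-\sigma^2)w^{(2)}ds=\int\kappa\,(\partial_\rho\,\rho\,\partial_\rho-\sigma^2\rho)\,w^{(1)}ds .
\]
We multiply by $e^{-\sigma\rho}$ and integrate by parts in $\rho$. Since $(\partial_\rho\,\rho\,\partial_\rho-\sigma^2\rho)e^{-\sigma\rho}=-\sigma e^{-\sigma\rho}$, we obtain from \eqref{e12} that
\[
-\int\partial_\rho w^{(2)}\big|_{\rho=0}\,ds=-\sigma\int\kappa\int_0^\infty w^{(1)}e^{-\sigma\rho}d\rho\,ds=-\frac{\sigma}{2(\sigma+\mu)^2}\int\kappa^2ds .
\]
The left-hand side is the quadratic part of $\sum\sigma^{1-i}\int P_i\,ds$. Finally,
\[
-\frac{\sigma}{2(\sigma+\mu)^2}=\frac{\sigma}{\eta^4}\Bigl(\sigma\mu-\sigma^2-\frac{\eta^2}2\Bigr)=\sum_{n=0}^\infty\binom{1/2}{n+2}\eta^{2n}\sigma^{-1-2n}.
\]
As $\int(\kappa^{(n)})^2ds=\eta^{2n}\int\kappa^2ds$, we conclude that $\gamma_n=\binom{1/2}{n+2}$.\hspace*{\fill}$\square$

\begin{thebibliography}{99}

\bibitem{BDK} M. van den Berg, E. B. Dryden, T. Kappeler, \emph{Isospectrality and heat content}, Bull. Lond. Math. Soc. \textbf{46}, 793--808 (2014).

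\bibitem{BG} M. van den Berg, P. Gilkey, \emph{Heat content asymptotics of a Riemannian manifold with boundary}, J. Funct. Anal. \textbf{120}, 48--71 (1994).

\bibitem{Bo} V. Boulard, \emph{Generic non-vanishing of Dirichlet eigenfunction averages and absence of symmetries}, arXiv:2606.11787 (2026).

\bibitem{CJ} H. S. Carslaw, J. C. Jaeger, \emph{Conduction of Heat in Solids}, 2nd ed., Clarendon Press, Oxford (1959).

\bibitem{CM} G. Crasta, A. Malusa, \emph{The distance function from the boundary in a Minkowski space}, Trans. Amer. Math. Soc. \textbf{359}, 5725--5759 (2007).

\bibitem{DKW} J. De Simoi, V. Kaloshin, Q. Wei, \emph{Dynamical spectral rigidity among $\Z_2$-symmetric strictly convex domains close to a circle}, Ann. Math. \textbf{186}, 277--314 (2017).

\bibitem{EGW} R. Endo, K. Gittins, J. Walker, \emph{Inverse problems and continuity of heat content coefficients}, arXiv:2610.32613 (2026).

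\bibitem{Gi} P. Gilkey, \emph{Heat content, heat trace and isospectrality}, Contemp. Math. \textbf{491}, 115--123 (2009).

\bibitem{GWW} C. Gordon, D. Webb, S. Wolpert, \emph{Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110}, 1--22 (1992).

\bibitem{GW} C. Gordon, E. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Diff. Geom. \textbf{19}, 241--256 (1984).

\bibitem{HZ} H. Hezari, S. Zelditch, \emph{One can hear the shape of ellipses of small eccentricity}, Ann. Math. \textbf{196}, 1083--1134 (2022).

\bibitem{LS} R. S. Laugesen, B. A. Siudeja, \emph{Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions}, J. Math. Phys. \textbf{52}, 093703 (2011).

\bibitem{MM} P. McDonald, R. Meyers, \emph{Dirichlet spectrum and heat content}, J. Funct. Anal. \textbf{200}, 150--159 (2003).

\bibitem{Mel} R. B. Melrose, \emph{Isospectral sets of drumheads are compact in $C^\infty$}, MSRI preprint (1983).

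\bibitem{MeM} R. Meyerson, P. McDonald, \emph{Heat content determines planar triangles}, arXiv:1607.03351 (2016).

\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, \emph{Moduli space, heights and isospectral sets of plane domains}, Ann. Math. \textbf{129}, 293--362 (1989).

\bibitem{Sa} P. Sarnak, \emph{Determinants of Laplacians; heights and finiteness}, in: Analysis, et cetera, 601--622, Academic Press, Boston, MA (1990).

\end{thebibliography}
\end{document}
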